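\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\overline\Omega}
\newcommand{\bO}{\partial\Omega}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\hbt}{\hat{\mathbf{t}}}

\begin{document}

\title[A Short Proof of Large Time Convergence]{A Short Proof of Large Time Convergence for Hamilton-Jacobi Equations with Nonlinear Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Large-time behavior; Hamilton-Jacobi equations; Neumann and dynamical boundary conditions; Maximum principle}
\subjclass[2020]{35B40, 35F21, 35F31, 35D40}

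\begin{abstract}
Barles, Ishii and Mitake proved that solutions of coercive Hamilton-Jacobi equations in a bounded $C^1$ domain, with a nonlinear Neumann or dynamical boundary condition, converge for large times once a linear drift is removed. We give a short, self-contained proof. A single maximum principle for convex combinations of subsolutions yields both the comparison theorem and the monotonicity in time of all limit solutions. The same argument covers the two boundary conditions and the four one-sided strict convexity hypotheses of the theorem. It does not use the Lipschitz assumptions originally made on the Hamiltonian and on the boundary operator.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this article is the convergence theorem of G.~Barles, H.~Ishii and H.~Mitake \cite[Theorem 1.5]{BIM} for first-order Hamilton-Jacobi equations with nonlinear boundary conditions. Our purpose is to prove it in full by one short argument.

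Let $\Om\subset\R^n$ be a bounded $C^1$ domain, let $H,B\in C(\cO\times\R^n)$ and $u_0\in C(\cO)$, and let $\kappa\in\{0,1\}$. We consider viscosity solutions of
\begin{equation}\tag{P}\label{P}
\left\{
\begin{aligned}
u_t+H(x,Du)&=0 &&\text{in }\Om\times(0,\infty),\\
\kappa u_t+B(x,Du)&=0 &&\text{on }\bO\times(0,\infty),
\end{aligned}
\right.
\end{equation}
with $u(\cdot,0)=u_0$. The value $\kappa=0$ gives the Cauchy-Neumann problem, called (CN) in \cite{BIM}, and $\kappa=1$ gives the dynamical boundary problem (DBC). A function $v(x)-ct$ solves \eqref{P} exactly when $(v,c)$ solves the \emph{additive eigenvalue}, or \emph{ergodic}, problem
\begin{equation}\tag{E}\label{E}
\left\{
\begin{aligned}
H(x,Dv)&=c &&\text{in }\Om,\\
B(x,Dv)&=\kappa c &&\text{on }\bO,
\end{aligned}
\right.
\end{equation}
which is (E1) or (E2) of \cite{BIM}. Suppose that $H$ is coercive and that $B$ is convex and oblique. Then \eqref{E} is solvable for exactly one $c$. The theorem says that, under a one-sided strict convexity condition on $H$ near the level $c$, the function $u(\cdot,t)+ct$ converges uniformly to a solution of \eqref{E} as $t\to\infty$.

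On compact manifolds without boundary, the first general results of this kind are those of G.~Namah and J.-M.~Roquejoffre \cite{NR} and of A.~Fathi \cite{F}. Fathi's dynamical method was developed by J.-M.~Roquejoffre \cite{R} and by A.~Davini and A.~Siconolfi \cite{DS}. G.~Barles and P.~E.~Souganidis \cite{BS} found a PDE method which allows nonconvex Hamiltonians; it shows that solutions become monotone in time. Linear Neumann conditions were treated by H.~Ishii \cite{I11} with the first method and by G.~Barles and H.~Mitake \cite{BM} with the second.

For nonlinear conditions, \cite{BIM} gives two proofs. One, for convex $H$, goes through a Skorokhod problem and a weak KAM theory. The other shows that a quotient built from $u$ and $v$ satisfies a variational inequality with a nonlinear boundary condition of its own, and then uses a comparison principle for that auxiliary problem. In the periodic setting, the same authors later replaced the quotient by a linear expression, which again satisfies a variational inequality \cite{BIM13}. O.~Ley and V.~D.~Nguyen \cite{LN}, working on periodic degenerate parabolic equations, proved monotonicity for the elements of the $\omega$-limit set. These three papers are the closest to ours.

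Here is the idea of our proof. Take $c=0$ and a solution $v$ of \eqref{E}, and let $\cK$ be the compact set of limits of $u(\cdot,\cdot+t_j)$ as $t_j\to\infty$. For $\mu\in(0,1)$ and a small $a\ne0$, we maximize
\[
\mu U(x,t)+(1-\mu)v(x)-U(x,s)-\mu a(s-t)
\]
under the constraint $a(s-t)\ge0$, with respect to $x,t,s$ \emph{and} $U\in\cK$. At a maximum with $s\ne t$, the vectors $p=DU(x,t)$ and $q=Dv(x)$ formally satisfy
\[
H(x,p)=a,\qquad H(x,q)=0,\qquad H(x,\mu p+(1-\mu)q)=\mu a,
\]
which strict convexity forbids. So the maximum lies on $\{s=t\}$ and is $O(1-\mu)$. Letting $\mu\to1$ and $a\to0$ shows that each $U\in\cK$ is monotone in time, and convergence follows.

Since the maximum is attained, no auxiliary equation is needed. The formal step is justified by Lemma \ref{lem:max}, the only place in the convergence proof where the boundary is analyzed. Applied to one subsolution instead of two, this lemma also gives the comparison theorem. Its test function is the convex conjugate of an explicit function of $B$, and requires no mollification. Finally, we work directly with continuous solutions and never approximate $u_0$.

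Several ingredients are borrowed. The strategy of monotonicity, the tripling of variables and the passage from monotonicity to convergence come from \cite{BS}. The linear expression above and the form \eqref{strict} of strict convexity come, up to normalization, from \cite{BIM13}. The use of the $\omega$-limit set follows \cite{LN}. Sup-convolution in time, perturbation by a defining function, and test functions with the sign property of Lemma \ref{lem:test} are classical tools for Neumann problems \cite{L,BL,I91,CIL,BIM}, and a formula of Legendre type underlies the vertex test function of C.~Imbert and R.~Monneau \cite{IM}. What we contribute is Lemma \ref{lem:max}, the construction in Lemma \ref{lem:test}, and the resulting shorter route to the theorem.

\medskip
Section \ref{sec:prelim} contains the assumptions, the basic results on \eqref{P} and \eqref{E}, and the main theorem. Section \ref{sec:asymp} proves the main theorem and the maximum principle. The Appendix proves two elementary lemmas and the basic results of Section \ref{sec:prelim}. No result of \cite{BIM} is used.

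\medskip
As for notation, $\|\cdot\|$ is the supremum norm on $\cO$, $r_\pm:=\max\{\pm r,0\}$, and $\partial_pH$ is the convex subdifferential in $p$. Solutions, subsolutions and supersolutions are continuous and are understood in the viscosity sense.

\section{Preliminaries and Main Result}\label{sec:prelim}

The following assumptions are in force throughout. We keep the labels of \cite{BIM}.
\begin{itemize}
\item[(A0)] $\Om$ is a bounded domain of class $C^1$.
\end{itemize}
We write $\nu(x)$ for the outward unit normal at $x\in\bO$. We fix a defining function $\rho\in C^1(\R^n)$, so that $\Om=\{\rho<0\}$, $\bO=\{\rho=0\}$, and $D\rho$ is a positive multiple of $\nu$ on $\bO$.
\begin{itemize}
\item[(A1)] $H(x,p)\to\infty$ as $|p|\to\infty$, uniformly in $x\in\cO$.
\item[(A3)] For some $\theta>0$, we have $B(x,p+\lambda\nu(x))\ge B(x,p)+\theta\lambda$ whenever $x\in\bO$, $p\in\R^n$ and $\lambda\ge0$.
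\item[(A5)] $B(x,\cdot)$ is convex for every $x\in\bO$.
\end{itemize}
In \cite{BIM}, (A3) is written with $D\rho$ in place of $\nu$, which only changes $\theta$. The missing labels (A2) and (A4) are Lipschitz conditions on $H$ and $B$ in $p$, and we do not need them.

Let $I$ be an open interval. A function $u\in C(\cO\times I)$ is a \emph{subsolution} of \eqref{P} if, whenever $\phi\in C^1$ and $u-\phi$ has a local maximum at $(x,t)$ relative to $\cO\times I$, we have at that point
\[
\phi_t+H(x,D\phi)\le0,\qquad\text{or}\qquad x\in\bO\ \text{ and }\ \kappa\phi_t+B(x,D\phi)\le0 .
\]
For supersolutions, take local minima and reverse both inequalities. Stationary problems are treated in the same way. These notions are invariant under translations in time and under the addition of constants. We use two textbook facts (see \cite{B94,CIL}).
\begin{itemize}
\item[(F1)] Subsolutions and supersolutions are stable under locally uniform convergence of the functions and of the equations. A supremum of subsolutions, if continuous, is a subsolution.
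\item[(F2)] Let $w$ be continuous on $\cO$ or on $\cO\times I$. Suppose that every $C^1$ function touching $w$ from above at an interior point has there a full gradient of norm at most $L$. Then $w$ is Lipschitz continuous, with a constant depending only on $L$ and $\Om$.
\end{itemize}
By (A1) and (F2), every solution of \eqref{E} is Lipschitz continuous.

The next three statements are versions of results in \cite[Section 1]{BIM}. They are proved in the Appendix.

\begin{thm}[Comparison]\label{thm:comp}
Let $u,w\in C(\cO\times[0,\infty))$ be a subsolution and a supersolution of \eqref{P}. If $u\le w$ at $t=0$, then $u\le w$ everywhere. Consequently, if $u$ and $w$ are solutions,
\begin{equation}\label{contraction}
t\mapsto\|u(\cdot,t)-w(\cdot,t)\|\quad\text{is nonincreasing.}
\end{equation}
\end{thm}

\begin{thm}[Additive Eigenvalue]\label{thm:erg}
There is exactly one $c\in\R$ for which \eqref{E} has a solution.
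\end{thm}

Replacing $u$, $H$ and $B$ by $u+ct$, $H-c$ and $B-\kappa c$, we assume from now on that $c=0$. We fix a solution $v$ of \eqref{E}, which is then a stationary solution of \eqref{P}.

\begin{prop}[Boundedness and Uniform Continuity]\label{prop:buc}
Every solution $u\in C(\cO\times[0,\infty))$ of \eqref{P} is bounded and uniformly continuous.
\end{prop}

Convergence requires one of the following four conditions. In each of them, $x\in\cO$ and $p,q\in\R^n$ are arbitrary.
\begin{itemize}
\item[(A6)$_+$] There are $\eta_0>0$ and, for each $\eta\in(0,\eta_0]$, a number $\psi_\eta>0$ such that $H(x,p+q)\ge\eta$ and $H(x,q)\le0$ imply
\[
\lambda H(x,p/\lambda+q)\ge H(x,p+q)+\psi_\eta(1-\lambda)\quad\text{for }0<\lambda\le1 .
\]
\item[(A6)$_-$] There are $\eta_0>0$ and, for each $\eta\in(0,\eta_0]$, a number $\psi_\eta>0$ such that $H(x,p+q)\le-\eta$ and $H(x,q)\le0$ imply
\[
\lambda H(x,p/\lambda+q)\le H(x,p+q)-\psi_\eta(\lambda-1)/\lambda\quad\text{for }\lambda\ge1 .
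\]
\item[(A7)$_\pm$] $H(x,\cdot)$ is convex, and there is a modulus $\omega$, positive on $(0,\infty)$, such that $H(x,q)=0$ and $\zeta\in\partial_pH(x,q)$ imply
\[
H(x,p+q)\ge\zeta\cdot p+\omega\big((\zeta\cdot p)_\pm\big).
\]
\end{itemize}

\begin{thm}[Large-Time Asymptotics]\label{thm:main}
Let $\kappa\in\{0,1\}$. Assume {\rm(A0)}, {\rm(A1)}, {\rm(A3)}, {\rm(A5)} and one of {\rm(A6)}$_+$, {\rm(A6)}$_-$, {\rm(A7)}$_+$, {\rm(A7)}$_-$. Let $u\in C(\cO\times[0,\infty))$ be a solution of \eqref{P}, with any initial datum $u_0\in C(\cO)$. Then there is a solution $u_\infty\in W^{1,\infty}(\Om)$ of \eqref{E}, with $c=0$, such that
\[
u(\cdot,t)\to u_\infty\quad\text{uniformly on }\cO\text{ as }t\to\infty .
\]
\end{thm}

\begin{rem}
This is \cite[Theorem 1.5]{BIM} without (A2) and (A4). As there, the statement concerns a given solution $u$; the solvability of the initial value problem plays no part in our proof. The four conditions above enter only through Lemma \ref{lem:strict}.
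\end{rem}

\section{Asymptotic Behavior}\label{sec:asymp}

Let $u$ be as in Theorem \ref{thm:main}. Let $\cK$ be the set of all locally uniform limits on $\cO\times\R$ of sequences $u(\cdot,\cdot+t_j)$ with $t_j\to\infty$. This set is invariant under translations in time, and it is closed by a diagonal argument. By Proposition \ref{prop:buc} and the Arzel\`a-Ascoli theorem, it is nonempty and compact for locally uniform convergence. By (F1) and \eqref{contraction}, every $U\in\cK$ solves \eqref{P} on $\cO\times\R$ and satisfies
\begin{equation}\label{bound}
|U-v|\le C_0:=\|u_0-v\| .
\end{equation}

\begin{thm}[Monotonicity of Limit Solutions]\label{thm:mono}
Every $U\in\cK$ is nondecreasing in $t$ under {\rm(A6)}$_+$ or {\rm(A7)}$_+$, and nonincreasing in $t$ under {\rm(A6)}$_-$ or {\rm(A7)}$_-$.
\end{thm}

We first deduce the main theorem, as in \cite{BS}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
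Take $U\in\cK$. It is bounded, uniformly continuous and monotone in $t$, so $U(\cdot,t)$ converges uniformly to some $u_\infty\in C(\cO)$ as $t\to\infty$. The time-independent function $u_\infty$ is a limit of translates of $U$, hence belongs to $\cK$. It is therefore a stationary solution of \eqref{P}, that is, a solution of \eqref{E}, and $\|u(\cdot,t_j)-u_\infty\|\to0$ for some $t_j\to\infty$. By \eqref{contraction}, $\|u(\cdot,t)-u_\infty\|\to0$ as $t\to\infty$.
\end{proof}

Theorem \ref{thm:mono} rests on two lemmas.

\begin{lem}[Strict Convexity]\label{lem:strict}
Assume {\rm(A6)}$_\pm$ or {\rm(A7)}$_\pm$. Let $\pm a>0$, with the same sign and with $|a|$ small enough, and let $0<\mu<1$. Then, for $x\in\cO$ and $p,q\in\R^n$,
\begin{equation}\label{strict}
H(x,p)\le a,\quad H(x,q)\le0\quad\Longrightarrow\quad H(x,\mu p+(1-\mu)q)<\mu a .
\end{equation}
\end{lem}

\begin{proof}
We omit $x$ and set $P=\mu p+(1-\mu)q$. Suppose that $H(p)\le a$, $H(q)\le0$ and $H(P)\ge\mu a$.

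Condition (A6)$_+$, with $\eta=\mu a$, $\lambda=\mu$ and $P-q$ in place of $p$, gives $\mu H(p)>H(P)\ge\mu a$. Condition (A6)$_-$, with $\eta=-a$, $\lambda=1/\mu$ and $p-q$ in place of $p$, gives $H(P)<\mu H(p)\le\mu a$. Both conclusions are absurd.

Under (A7)$_\pm$, let $\ell\le H$ be an affine function with $\ell(P)=H(P)$, and let $\zeta$ be its gradient. Then
\[
\mu a\le H(P)=\mu\ell(p)+(1-\mu)\ell(q)\le\mu H(p)+(1-\mu)H(q)\le\mu a .
\]
Hence $\ell(p)=H(p)=a$ and $\ell(q)=H(q)=0$. Thus $\zeta\in\partial_pH(q)$ and $\zeta\cdot(p-q)=a$, and (A7)$_\pm$ gives $a=H(p)\ge a+\omega(|a|)>a$, which is absurd too.
\end{proof}

The second lemma says that, at a maximum point, we may compute as if the functions were smooth and the boundary were absent. It uses only (A0), (A1), (A3) and (A5).

\begin{lem}[Maximum Principle]\label{lem:max}
Let $u_1,\dots,u_m$ be subsolutions and $w$ a supersolution of \eqref{P} on $\cO\times I$, and let $\mu_i>0$ with $\sum_i\mu_i=1$. Write $\bt=(t_1,\dots,t_m,s)$. Let $N\subset I^{m+1}$ be open and $\varphi\in C^1(N)$, and suppose that
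\[
F(x,\bt):=\sum_i\mu_iu_i(x,t_i)-w(x,s)-\varphi(\bt)
\]
attains its maximum over $\cO\times N$ at $(\xi,\hbt)$. Set
\[
a_i:=-\varphi_{t_i}(\hbt)/\mu_i,\qquad b:=\varphi_s(\hbt),
\]
and assume that $b\ge\sum_i\mu_ia_i$. Then there are $p_1,\dots,p_m\in\R^n$ such that
\[
H(\xi,p_i)\le a_i\quad(1\le i\le m),\qquad H\Big(\xi,\sum_i\mu_ip_i\Big)\ge b .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Fix $a$ and $\mu$ as in Lemma \ref{lem:strict}. For $U\in\cK$, $x\in\cO$ and $t,s\in\R$ with $a(s-t)\ge0$, set
\[
G(U,x,t,s):=\mu U(x,t)+(1-\mu)v(x)-U(x,s)-\mu a(s-t).
\]
By \eqref{bound}, $G\le2C_0-\mu|a||s-t|$. Since $\cK$ is invariant under translations, the supremum of $G$ may thus be taken over $t=0$ and a bounded range of $s$. By compactness, it is attained at some $(\hat U,\xi,\hat t,\hat s)$.

Suppose that $\hat s\ne\hat t$. Then the constraint $a(s-t)\ge0$ holds near $(\hat t,\hat s)$, and Lemma \ref{lem:max} applies with
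\[
u_1=w=\hat U,\quad u_2=v,\quad(\mu_1,\mu_2)=(\mu,1-\mu),\quad\varphi=\mu a(s-t_1).
\]
Here $a_1=a$, $a_2=0$ and $b=\mu a$, so its conclusion contradicts \eqref{strict}.

Therefore $\hat s=\hat t$, and
\[
\max G=(1-\mu)\big(v(\xi)-\hat U(\xi,\hat t)\big)\le(1-\mu)C_0 .
\]
Letting $\mu\to1$, we obtain $U(x,t)-U(x,s)\le|a||s-t|$ for all $U\in\cK$, $x\in\cO$ and $t,s$ with $\pm(s-t)\ge0$. It remains to let $a\to0$.
\end{proof}

We now prove the maximum principle. The proof relies on Lemmas \ref{lem:test} and \ref{lem:sup} of the Appendix, which are independent of the other results.

\begin{proof}[Proof of Lemma \ref{lem:max}]
\emph{Step 1: we may assume that the $u_i$ are Lipschitz continuous.}
Let $Q_r$ be the closed cube with center $\hbt$ and half-side $r$, and choose $r$ with $Q_{3r}\subset N$. By Lemma \ref{lem:sup}, for large $k$ the function
\[
u_i^k(x,t):=\max_{|h|\le r}\{u_i(x,t+h)-k|h|\}
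\]
is a Lipschitz continuous subsolution for $|t-\hat t_i|<2r$. Take $k$ so large that also $\mu_ik\ge\max_{Q_{3r}}|\varphi_{t_i}|$ for all $i$, and define $F^k$ like $F$, with $u_i^k$ in place of $u_i$. For $(x,\bt)\in\cO\times Q_r$ and maximizers $h_i$ in the definition of $u_i^k(x,t_i)$,
\[
F^k(x,\bt)\le F(x,t_1+h_1,\dots,t_m+h_m,s)\le F(\xi,\hbt)\le F^k(\xi,\hbt).
\]
So we may replace $u_i$ by $u_i^k$ and work on $\cO\times Q_r$. Let $L$ be a common Lipschitz constant of the $u_i$.

\smallskip
\emph{Step 2: penalization.}
Fix $\alpha>0$. If $\xi\in\Om$, set $\chi_i(Z)=|Z|^2$. If $\xi\in\bO$, write $\nu=\nu(\xi)$ and multiply $\rho$ by a constant so that $D\rho(\xi)=\nu$. Lemma \ref{lem:test}, applied to $g=B(\xi,\cdot)-\kappa a_i-\theta\alpha$, then gives superlinear functions $\chi_i\in C^1(\R^n)$ such that
\begin{equation}\label{sign}
B(\xi,D\chi_i(Z))-\kappa a_i\ 
\begin{cases}
\ge\theta\alpha&\text{if }Z\cdot\nu\ge0,\\
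\le\theta\alpha&\text{if }Z\cdot\nu\le0.
\end{cases}
\end{equation}
For $\ep>0$, let $(x_1,\dots,x_m,y,\bt)$ be a maximum point over $\cO^{\,m+1}\times Q_r$ of
\begin{multline*}
\Phi:=\sum_i\mu_i\Big[u_i(x_i,t_i)-\ep\chi_i\Big(\frac{x_i-y}{\ep}\Big)\Big]-w(y,s)-\varphi(\bt)\\
-|y-\xi|^2-|\bt-\hbt|^2-2\alpha\ep\,e^{\rho(y)/\ep},
\end{multline*}
and set $Z_i=(x_i-y)/\ep$. Moving $x_i$ to $y$ does not increase $\Phi$, so $\chi_i(Z_i)\le\chi_i(0)+L|Z_i|$. Hence $Z_i$ stays bounded as $\ep\to0$. As $\rho\le0$ on $\cO$, it follows that
\[
F(\xi,\hbt)-O(\ep)\le\max\Phi\le F(y,\bt)-|y-\xi|^2-|\bt-\hbt|^2+O(\ep).
\]
Thus $x_i\to\xi$, $y\to\xi$ and $\bt\to\hbt$. Along a subsequence, $Z_i\to\bar Z_i$, $e^{\rho(y)/\ep}\to\lambda\in[0,1]$, and each of the points $x_i$, $y$ lies either always in $\Om$ or always on $\bO$. Set
\[
p_i:=D\chi_i(\bar Z_i),\qquad P:=\sum_i\mu_ip_i-2\alpha\lambda D\rho(\xi).
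\]

Freezing the other variables in $\Phi$, we get $C^1$ functions which touch $u_i$ from above at $(x_i,t_i)$ and $w$ from below at $(y,s)$. Their derivatives in space and time converge to
\[
(p_i,-a_i)\quad\text{for }u_i,\qquad\qquad(P,-b)\quad\text{for }w .
\]

\smallskip
\emph{Step 3: for small $\ep$, the inequalities involving $B$ fail.}
By the mean value theorem,
\[
\frac{\rho(x_i)-\rho(y)}{\ep}\to D\rho(\xi)\cdot\bar Z_i .
\]
If $x_i\in\bO$, then $\xi\in\bO$ and $\rho(x_i)=0\ge\rho(y)$. So $\bar Z_i\cdot\nu\ge0$, and \eqref{sign} gives
\[
-\kappa a_i+B(\xi,p_i)\ge\theta\alpha>0 .
\]
If $y\in\bO$, then $\xi\in\bO$, $\lambda=1$, and $\bar Z_i\cdot\nu\le0$ for every $i$. By (A3), (A5), the hypothesis on $b$, and \eqref{sign},
\[
-\kappa b+B(\xi,P)\le\sum_i\mu_i\big(B(\xi,p_i)-\kappa a_i\big)-2\theta\alpha\le-\theta\alpha<0 .
\]
By continuity of $B$, these strict inequalities persist for small $\ep$. The viscosity inequalities involving $H$ must therefore hold, whether or not the points lie on the boundary. In the limit $\ep\to0$ they read
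\[
H(\xi,p_i)\le a_i,\qquad H\Big(\xi,\sum_i\mu_ip_i-2\alpha\lambda D\rho(\xi)\Big)\ge b .
\]
By (A1), the $p_i$ are bounded independently of $\alpha$. We conclude by letting $\alpha\to0$ along a sequence for which they converge.
\end{proof}

\section{Appendix}

\subsection{The Test Function}

\begin{lem}\label{lem:test}
Let $\nu$ be a unit vector and $\theta>0$. Let $g:\R^n\to\R$ be convex, with $g(p+\lambda\nu)\ge g(p)+\theta\lambda$ for all $p\in\R^n$ and $\lambda\ge0$. Then there is $\chi\in C^1(\R^n)$ such that $\chi(Z)/|Z|\to\infty$ as $|Z|\to\infty$ and
\[
g(D\chi(Z))\ge0\ \text{ if }Z\cdot\nu\ge0,\qquad g(D\chi(Z))\le0\ \text{ if }Z\cdot\nu\le0 .
\]
\end{lem}

\begin{proof}
Write $p=p'+p_\nu\nu$ with $p'\perp\nu$, and define
\[
h(p):=\frac2\theta\,g(p)_+-p_\nu,\qquad f(p):=|p'|^2+e^{h(p)},\qquad\chi(Z):=\sup_{p}\{p\cdot Z-f(p)\}.
\]
The function $h$ is convex. In the direction $\nu$, both $h$ and $f$ are strictly decreasing where $g<0$ and strictly increasing where $g>0$. In particular, $h$ is constant on no segment parallel to $\nu$, so $e^h$ is strictly convex along such segments. Along all other segments, $|p'|^2$ is strictly convex. Hence $f$ is strictly convex.

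Next, a subgradient $\gamma$ of $g$ at $0$ satisfies $\gamma\cdot\nu\ge g(0)-g(-\nu)\ge\theta$. Using $g_+(p)\ge g(0)+\gamma\cdot p$ when $p_\nu\ge0$, and $g_+\ge0$ otherwise, we get $h(p)\ge|p_\nu|-C(1+|p'|)$ for some $C$. Since $e^h\ge h_+^2/2$, it follows that $|p|^2\le C'(1+f(p))$ for some $C'$.

The conjugate of a finite, strictly convex, superlinear function is superlinear and $C^1$, and its gradient is the unique maximizer in its definition \cite[Sections 23, 25 and 26]{Ro}. So $p=D\chi(Z)$ maximizes $p\cdot Z-f(p)$. If $Z\cdot\nu\ge0$ and $g(p)<0$, a small displacement of $p$ in the direction $\nu$ would strictly increase this quantity. If $Z\cdot\nu\le0$ and $g(p)>0$, so would a small displacement in the direction $-\nu$.
\end{proof}

\subsection{Regularization in Time}

\begin{lem}\label{lem:sup}
Let $u$ be a bounded subsolution of \eqref{P} on $\cO\times(T_0,T_1)$, where $T_1\le\infty$. Let $r>0$ and $k>2\sup|u|/r$. Then
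\[
u^k(x,t):=\max_{|h|\le r}\{u(x,t+h)-k|h|\}
\]
is a Lipschitz continuous subsolution on $\cO\times(T_0+r,T_1-r)$.
\end{lem}

\begin{proof}
The function $u^k$ is continuous, so it is a subsolution by (F1). Any maximizer $h$ for $u^k(x,t)$ satisfies $|h|\le h_0:=2\sup|u|/k<r$. If $|t-t'|\le r-h_0$, then $h+t-t'$ is admissible for $u^k(x,t')$, whence $u^k(x,t')\ge u^k(x,t)-k|t-t'|$. So $u^k$ is $k$-Lipschitz in $t$. A function $\phi$ touching $u^k$ from above at an interior point therefore satisfies $|\phi_t|\le k$ and $H(x,D\phi)\le k$ there. Now apply (A1) and (F2).
\end{proof}

\subsection{Comparison and Uniform Continuity}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
If $u>w$ somewhere, there are $T,\delta>0$ such that $u-w-\delta/(T-t)$ has a positive maximum $M$ over $\cO\times[0,T)$. For $j\ge1$, the function
\[
u(x,t)-w(x,s)-j(t-s)^2-\frac{\delta}{T-t}
\]
attains a maximum, at least equal to $M$, over $\cO\times[0,T)\times[0,T+1]$ at some point $(\xi,t,s)$. As $j\to\infty$, we have $t-s\to0$. Moreover $t$ stays away from $0$, because $u\le w$ at time $0$. For large $j$, then, $0<t<T$ and $0<s<T+1$, and Lemma \ref{lem:max} applies with
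\[
m=1,\qquad b=-2j(t-s),\qquad a_1=b-\frac{\delta}{(T-t)^2}<b .
\]
It gives $b\le H(\xi,p_1)\le a_1$, a contradiction. Property \eqref{contraction} follows by translating in time and adding constants.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:buc}]
Applying \eqref{contraction} to $u$ and $v$ shows that $u$ is bounded. Applying it to $u$ and its translates gives, for $t\ge0$ and $0\le h\le r$,
\[
\|u(\cdot,t+h)-u(\cdot,t)\|\le\sigma(r):=\max_{0\le\tau\le r}\|u(\cdot,\tau)-u(\cdot,0)\| ,
\]
and $\sigma(r)\to0$ as $r\to0$. The function $u^k$ of Lemma \ref{lem:sup} thus satisfies $0\le u^k-u\le\sigma(r)$ for $t>r$. So $u$ is a uniform limit of Lipschitz continuous functions on $\cO\times[1,\infty)$. It is also uniformly continuous on the compact set $\cO\times[0,2]$.
\end{proof}

\subsection{The Additive Eigenvalue}
For completeness we recall the discount argument of \cite{LPV}, combined with Perron's method \cite{I87}.

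\begin{proof}[Proof of Theorem \ref{thm:erg}]
For $\delta\in(0,1)$, consider
\[
\delta w+H(x,Dw)=0\ \text{ in }\Om,\qquad\kappa\delta w+B(x,Dw)=0\ \text{ on }\bO .
\]
By (A3), a $C^1$ function which satisfies both inequalities of one sign classically also satisfies them in the viscosity sense. Again by (A3), there is $K>0$ with $B(x,-KD\rho)\le0\le B(x,KD\rho)$ on $\bO$. For $C$ large, independently of $\delta$, the functions $w^\pm=\pm(K\rho+C/\delta)$ are then a supersolution and a subsolution, and $w^-\le0\le w^+$.

Every continuous subsolution between $w^-$ and $w^+$ satisfies $H(x,Dw)\le C$ in $\Om$. By (A1) and (F2), these subsolutions have a common Lipschitz constant, independent of $\delta$. Their supremum $w_\delta$ has the same Lipschitz constant, and it is a subsolution by (F1).

Suppose that a $C^1$ function $\phi$, touching $w_\delta$ from below at $z$, violates the supersolution condition. Then $w_\delta(z)<w^+(z)$, since $w^+$ is a supersolution. For small $\gamma>0$, replacing $w_\delta$ near $z$ by $\max\{w_\delta,\phi+\gamma-|x-z|^2\}$ gives a continuous subsolution between $w^-$ and $w^+$ which exceeds $w_\delta$ at $z$. This is impossible, so $w_\delta$ is a solution.

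Since $|\delta w_\delta|\le C$, along a sequence $\delta\to0$ we have $w_\delta-\min w_\delta\to v$ and $\delta w_\delta\to-c$ uniformly, for some function $v$ and some constant $c$. By (F1), $(v,c)$ solves \eqref{E}. If $(v',c')$ is another solution, then \eqref{contraction}, applied to $v-ct$ and $v'-c't$, forces $c=c'$.
\end{proof}

\end{document}
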